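\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\CA}{\mathcal A}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Polydisks and the action functional]{Displacement of polydisks and the classical action functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this article is to give an elementary proof, in every dimension, of the lower bounds of Fukaya, Oh, Ohta and Ono for the displacement energy of polydisks inside cylinders. No holomorphic curves are used. The proof rests on the classical action functional, restricted to trigonometric polynomials, and on a mod $2$ count of Borsuk--Ulam type. It also improves their bound for the product of a polydisk with a ball in $\C^k$ by the factor $k$, which gives the exact value.
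\end{abstract}

\keywords{Polydisks, displacement energy, action functional, Borsuk--Ulam theorem}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{fooo}, Fukaya, Oh, Ohta and Ono proved that a polydisk which fills more than half of the cross-section of a cylinder is expensive to displace inside that cylinder. The energy needed is the area of its large factors, whereas in $\C^n$ the area of the smallest factor suffices. They embed the polydisk in a closed toric manifold, find torsion in the Floer cohomology of a torus fiber, and apply Theorem J of \cite{fooo:book}, whose proof they correct in the same paper.

Our purpose is to prove these bounds using Fourier series, the Arzel\`a--Ascoli theorem, Sard's theorem and finite dimensional transversality. There are two main observations. First, the equator of $S^2=\C P^1$ lifts to the plane $\R^2\subset\C^2$. The loops in this plane form a \emph{linear} space on which the symplectic action vanishes, and this space is just large enough for a Borsuk--Ulam argument. Second, several spheres can be treated as one by imposing a boundary condition that permutes them cyclically.

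We begin with a non-displacement theorem. Put
$$
B^{2k}(S)=\{z\in\C^k\mid \pi|z|^2<S\},\qquad D^2(S)=B^2(S).
$$
Let $S^2(A)$ be the sphere of area $A$ and $S^1_{eq}$ its equator.

\begin{thm}\label{thm:nondisp}
Let $m,k\ge1$ and $A,S>0$. Put $X=S^2(A)^m\times\C^k$ and $L=(S^1_{eq})^m$. Let $Y$ be either
\begin{enumerate}
\item the closed ball $\overline{B^{2k}(S)}$, or
\item its boundary $\partial B^{2k}(S)$.
\end{enumerate}
Then every Hamiltonian $H$ on $X$ with Hofer norm $\|H\|<S$ satisfies
$$
\phi_H^1(L\times Y)\cap(L\times Y)\neq\emptyset.
$$
\end{thm}

Case (2) with $m=k=1$ contains \cite[Theorem 1.1]{fooo}, which is proved there by counting Floer strips. Of course (2) implies (1). We list (1) separately because its proof is shorter and it is all that the polydisks require.

\begin{rem}
The problem goes back to Hind \cite{hind}, who used symplectic field theory to obtain the lower bound $(\frac12-\e)\lfloor S\rfloor+\e$ for $D^2(1)\times D^2(S)$ inside $D^2(1+\e)\times\C$. Besides the torsion thresholds of \cite{fooo}, the general tools for such questions include spectral invariants \cite{ep,usher}, quasimap Floer theory \cite{woodward}, and relative symplectic cohomology \cite{dg,ad}. We expect that Theorem \ref{thm:nondisp} (1) can also be assembled from the product formula of \cite{ep} and the estimates of \cite{usher}. All these tools rest on moduli spaces of holomorphic curves or Floer trajectories. We know of no earlier proof of the polydisk bounds that avoids them.
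\end{rem}

Our method belongs to the older variational tradition and borrows much from it. Lifting a Hamiltonian from projective space and constraining the action functional is due to Fortune and Weinstein \cite{fw,fortune}; see \cite{oh} for a product with a torus. The symmetry $w\mapsto-w$ was used by Chang and Jiang \cite{cj} and by Givental \cite{givental} to show that $\R P^n\subset\C P^n$ is not displaceable. The principle that a Hamiltonian with displaced support creates no new critical values underlies the energy--capacity inequalities of Hofer and Viterbo \cite{hofer,viterbo,hz}. What we add is the use of the two observations above to make these ideas work on $S^2(A)^m\times\C^k$ with the sharp constant.

We now state the results on polydisks. For $1\le k<n$ put
$$
Z_{n-k,k}=D^2(1+\e)^{n-k}\times\C^k,
$$
and let $e^Z$ denote the displacement energy inside $Z$ (Definition \ref{def:energy}).

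\begin{thm}\label{thm:poly}
For $n\ge2$, $S>0$ and $0<\e<1$,
$$
e^{Z_{1,n-1}}\big(D^2(1)\times D^2(S)^{n-1}\big)=S.
$$
\end{thm}

\begin{thm}\label{thm:ball}
For $1\le k<n$, $S>0$ and $0<\e<1$,
$$
e^{Z_{n-k,k}}\big(D^2(1)^{n-k}\times B^{2k}(kS)\big)=kS.
$$
\end{thm}

For $S>1$, Theorems 1.3 and 1.4 of \cite{fooo} assert that these two energies are at least $S$, so both are recovered in full. We bypass Theorem J and do not reprove it. Nor do we recover, for $k\ge2$, the bound for the Lagrangian torus $L\times(\partial D^2(S))^k$ that is an intermediate step in \cite{fooo}.

Section \ref{sec:nondisp} states an energy estimate and deduces Theorem \ref{thm:nondisp} (1) from it. The estimate is proved in Sections \ref{sec:action} and \ref{sec:estimate}. Section \ref{sec:boundary} treats Theorem \ref{thm:nondisp} (2), and may be skipped by a reader who is interested only in the polydisks of Section \ref{sec:polydisks}.

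\section{Notations}\label{sec:notation}

Hamiltonians $H$ on $X$ or $Z_{n-k,k}$ are smooth and compactly supported. We define $X_H$ by $\omega(\cdot,X_H)=dH$, so that $X_H=i\nabla H$ on a Hermitian vector space, and write $\phi_H^1$ for the time-one map. We put
$$
E^+(H)=\int_0^1\max H_t\,dt,\quad E^-(H)=-\int_0^1\min H_t\,dt,\quad \|H\|=E^+(H)+E^-(H).
$$
Compact support is no restriction in Theorem \ref{thm:nondisp}: one can multiply $H_t-H_t(x_0)$ by a cut-off function equal to $1$ near the trace of $L\times Y$, without increasing $\|H\|$.

\begin{defn}\label{def:energy}
For a subset $Y$ of a symplectic manifold $Z$, let $e^Z(Y)$ be the infimum of $\|H\|$ over all $H$ on $Z$ with $\phi_H^1(Y)\cap\overline Y=\emptyset$.
\end{defn}

Write the points of $V=(\C^2)^m\times\C^k$ as $v=(w,z)$, with $w=(w_1,\dots,w_m)$. The torus $T^m$ acts on $V$ by rotating each $w_j$. Put
$$
Q=\{w\mid \pi|w_1|^2=\dots=\pi|w_m|^2=A\}.
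$$
The Hopf maps give $p:Q\to S^2(A)^m$, and we also write $p$ for $p\times\mathrm{id}:Q\times\C^k\to X$. This is symplectic reduction: the flow of a $T^m$-invariant Hamiltonian on $V$ preserves each $|w_j|$, and on $Q\times\C^k$ it covers the flow of the induced Hamiltonian on $X$. We take $S^1_{eq}=\R P^1$, so that $L=p(Q\cap(\R^2)^m)$.

Given $0<\delta<1/2$, define a unitary map of $V$ and a space of \emph{twisted paths} by
\begin{gather*}
\sigma(w_1,\dots,w_m,z)=(w_2,\dots,w_m,w_1,e^{2\pi i\delta}z),\\
\Omega=\{v\in H^1([0,1],V)\mid v(1)=\sigma v(0)\}.
\end{gather*}
The map induced by $\sigma$ on $X$ is also denoted by $\sigma$. We use the real $L^2$ inner product $\langle\cdot,\cdot\rangle$ and its norm $\|\cdot\|_2$. The operator $D=-i\,d/dt$ is symmetric on $\Omega$.

For $v\in\Omega$, the paths $w_j$ join up to a single loop $u:\R/m\Z\to\C^2$, with $w_j(t)=u(t+j-1)$. Thus there are orthogonal expansions
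$$
u(t)=\sum_{\ell\in\Z}u_\ell\,e^{2\pi i\ell t/m},\qquad z(t)=\sum_{\ell\in\Z}z_\ell\,e^{2\pi i(\ell+\delta)t}
$$
into eigenvectors of $D$, which we call \emph{modes}. The symplectic action is
\begin{equation}\label{eq:a}
a(v)=\tfrac12\langle Dv,v\rangle=\pi\sum_\ell \ell\,|u_\ell|^2+\pi\sum_\ell(\ell+\delta)|z_\ell|^2 .
\end{equation}
We denote the two terms by $a(w)$ and $a(z)$. If $u$ takes values in $\R^2$, then $u_{-\ell}=\overline{u_\ell}$, and so $a(w)=0$. Finally, $\Omega^-$ denotes the space of finite sums of $z$-modes with $\ell<0$, with the $L^2$ norm.

\section{A non-displacement theorem}\label{sec:nondisp}

The following energy estimate is proved in Section \ref{sec:estimate}. For the polydisks we need only the case $b=0$, in which $z_\zeta=\zeta$.

\begin{prop}\label{prop:main}
Let $U\subset S^2(A)$ be an open neighborhood of $S^1_{eq}$, and let $O\subset\C^k$ be open and invariant under multiplication by unit complex numbers. Suppose that
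\begin{equation}\label{eq:disp}
\phi_H^1(U^m\times O)\cap(U^m\times O)=\emptyset .
\end{equation}
Let $0<\delta<1/2$, let $\beta\ge0$ be a smooth function on $\C^k$ with compact support in $O$, and let $b:\Omega^-\to\C^k$ be continuous. Put $z_\zeta(t)=\zeta(t)+e^{2\pi i\delta t}b(\zeta)$. Then
\begin{equation}\label{eq:main}
\|H\|\ \ge\ E:=\inf_{\zeta\in\Omega^-}\left(\int_\delta^1\beta(z_\zeta(t))\,dt-a(z_\zeta)\right).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:nondisp} (1)]
Suppose that $\phi_H^1$ displaces the compact set $L\times Y$. Then \eqref{eq:disp} holds for some $U$ and some open ball $O\supset Y$ centered at $0$. Take $b=0$ and $\beta=S$ on $Y$, so that $\beta(z)+\pi|z|^2\ge S$ on all of $\C^k$. For $\zeta\in\Omega^-$, formula \eqref{eq:a} gives $-a(\zeta)\ge(1-\delta)\pi\|\zeta\|_2^2$. Hence
$$
\int_\delta^1\beta(\zeta)\,dt-a(\zeta)\ge(1-\delta)\int_\delta^1\big(\beta(\zeta)+\pi|\zeta|^2\big)\,dt\ge(1-\delta)^2S .
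$$
Applying Proposition \ref{prop:main} and letting $\delta\to0$, we obtain $\|H\|\ge S$.
\end{proof}

\section{The action functional on twisted paths}\label{sec:action}

In this section and the next we fix the data of Proposition \ref{prop:main}. After reparametrizing time, which changes neither $\phi_H^1$ nor $\|H\|$, we may assume that $H_t=0$ for $t\ge\delta$.

We introduce two $T^m$-invariant Hamiltonians on $V$. Let $\chi(w)\in[0,1]$ be an invariant cut-off function, equal to $1$ on $Q$ and compactly supported in $(\C^2\setminus0)^m$. Put
$$
\widehat H_t(w,z)=\chi(w)\,H_t([w_1],\dots,[w_m],z).
$$
Since $\min H_t\le0\le\max H_t$, we have
\begin{equation}\label{eq:lift}
\min H_t\le\widehat H_t\le\max H_t .
\end{equation}
Next, the compact invariant set $Q\setminus p^{-1}(U^m)$ is disjoint from the closed invariant set $T^m\cdot(\R^2)^m$. So there is a smooth invariant function $\alpha(w)\in[0,1]$ which vanishes on the first set, and equals $1$ on the second set and outside a compact set. Put $F(w,z)=\alpha(w)\beta(z)$.

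For $0\le s\le1$ define
$$
K^s_t=\begin{cases}\widehat H_t&0\le t\le\delta,\\ (1-s)F&\delta<t\le1,\end{cases}
\qquad
\CA_s(v)=a(v)-\int_0^1K^s_t(v(t))\,dt .
$$
Thus $F$ is switched off as $s$ goes from $0$ to $1$. There is a constant $C$ with $|K^s_t|\le C$ and $|\nabla K^s_t|\le C$ for all $s,t$. We consider $\CA_s$ on the hypersurface
$$
\Sigma=\{v\in\Omega\mid \pi\|w\|_2^2=mA\}.
$$
Its critical points are the $v\in\Sigma$ which satisfy, for some $\tau\in\R$,
\begin{equation}\label{eq:crit}
Dv=\nabla K^s_t(v)+\tau\,(w,0).
\end{equation}
This is Hamilton's equation for $K^s_t+\frac\tau2|w|^2$.

\begin{lem}\label{lem:same}
A critical point of $\CA_s|_\Sigma$ is a critical point of $\CA_1|_\Sigma$, with the same value.
\end{lem}

\begin{proof}
By $T^m$-invariance, each $|w_j(t)|$ is constant along a solution of \eqref{eq:crit}. The boundary condition $w_j(1)=w_{j+1}(0)$ makes these constants equal, and then $v\in\Sigma$ forces $w(t)\in Q$. This step is the reason for the cyclic permutation. The path $x=p\circ v$ is therefore defined, and
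$$
x(\delta)=\phi_H^1(x(0)),\qquad x(1)=\sigma x(0).
$$
The function $F(v(t))$ is constant on $[\delta,1]$. If it were positive, then $x(\delta)$ and $x(1)$ would lie in $U^m\times O$. This set is $\sigma$-invariant, so it would also contain $x(0)$, contrary to \eqref{eq:disp}. Hence $F$ vanishes along $v|_{[\delta,1]}$, and so does $\nabla F$, because $F\ge0$.
\end{proof}

The next lemma and its proof are standard; compare \cite[Chapter 5]{hz}.

\begin{lem}\label{lem:sard}
The critical values of $\CA_1|_\Sigma$ form a set of measure zero.
\end{lem}

\begin{proof}
For $(v_0,\tau)\in V\times\R$, let $\gamma$ solve \eqref{eq:crit} with $s=1$ and $\gamma(0)=v_0$. Close it up to the twisted path $\tilde\gamma(t)=\gamma(t)+t(\sigma v_0-\gamma(1))$. Put
$$
f(v_0,\tau)=\mathcal L(\tilde\gamma,\tau),\qquad\text{where}\quad
\mathcal L(v,\tau)=\CA_1(v)-\tfrac\tau2\big(\|w\|_2^2-mA/\pi\big).
$$
Then $f$ is a smooth function on $V\times\R$. If $v$ is a critical point of $\CA_1|_\Sigma$ with multiplier $\tau$, then $(v,\tau)$ is critical for $\mathcal L$, and $\tilde\gamma=v$ when $v_0=v(0)$. So $\CA_1(v)$ is a critical value of $f$, and Sard's theorem applies.
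\end{proof}

We now pass to finite dimensions. Let $\Omega_N$ be the span of the modes with $|\ell|\le N$, let $\Pi_N$ be the orthogonal projection onto it, and put $\Sigma_N=\Sigma\cap\Omega_N$. This manifold is the product of a sphere in the variable $w$ with a vector space in the variable $z$. The $L^2$ gradient of $\CA_s|_{\Sigma_N}$ is
\begin{equation}\label{eq:grad}
\grad\CA_s(v)=Dv-\Pi_N\nabla K^s_t(v)-\tau\,(w,0),
\end{equation}
where $\tau$ is the number that makes this vector tangent to $\Sigma_N$.

\begin{lem}\label{lem:ps}
Suppose that $c$ is not a critical value of $\CA_1|_\Sigma$. Then there are $N\ge1$ and $\eta>0$ such that $\|\grad\CA_s(v)\|_2\ge\eta$ whenever $s\in[0,1]$, $v\in\Sigma_N$ and $\CA_s(v)=c$.
\end{lem}

\begin{proof}
Otherwise there are $s_N$ and $v^N=(w^N,z^N)\in\Sigma_N$ with $\CA_{s_N}(v^N)=c$ for which \eqref{eq:grad} tends to $0$ in $L^2$. Let $\tau_N$ be the corresponding multipliers. Then $Dz^N$ and $Dw^N-\tau_Nw^N$ are bounded in $L^2$.

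Since $\|Dz\|_2\ge2\pi\delta\|z\|_2$, the numbers $a(z^N)$ are bounded. Since $\CA_{s_N}(v^N)=c$, so are the numbers $a(w^N)$. The identity
$$
\langle Dw^N-\tau_Nw^N,w^N\rangle=2a(w^N)-\tau_N\,mA/\pi
$$
now bounds $\tau_N$. Therefore $v^N$ is bounded in $H^1$.

By the Arzel\`a--Ascoli theorem, along a subsequence $v^N\to v$ uniformly, $s_N\to s$ and $\tau_N\to\tau$. As $\Pi_N\to\mathrm{id}$ strongly on $L^2$, formula \eqref{eq:grad} shows that $Dv^N$ converges in $L^2$ to $\nabla K^s_t(v)+\tau(w,0)$. So $v$ is a critical point of $\CA_s|_\Sigma$ with value $c$. This contradicts Lemma \ref{lem:same}.
\end{proof}

\section{Proof of the energy estimate}\label{sec:estimate}

The topological input is the following form of the Borsuk--Ulam theorem.

\begin{lem}\label{lem:bu}
Let $P,P',P''$ be Euclidean spaces, and let $\lambda:P\to P'$ be a linear surjection with one dimensional kernel. Let $S(P)\subset P$ be a sphere centered at $0$, and let
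$$
g_s:S(P)\times P''\to P'\times P'',\qquad 0\le s\le1,
$$
be a continuous homotopy with $g_0(w,\zeta)=(\lambda w,\zeta)$. Suppose that each $g_s$ commutes with changing the sign of the first component, and that the zeros of all the $g_s$ lie in one compact set. Then $g_1$ has a zero.
\end{lem}

\begin{proof}
The maps $g_s$ descend to sections of a vector bundle over $(S(P)/\pm1)\times P''$ whose rank equals the dimension of the base. The section $g_0$ has exactly one zero, and it is transverse. Suppose that $g_1$ has none. Perturb the homotopy slightly on a compact set, keeping its ends fixed, so that it is smooth and transverse near its zeros. The zero set is then a compact $1$-manifold with exactly one boundary point, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Suppose that $\|H\|<E$. By Lemma \ref{lem:sard} there is a number $c$, not a critical value of $\CA_1|_\Sigma$, such that
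$$
E^-(H)-E<c<-E^+(H).
$$
Take $N$ and $\eta$ from Lemma \ref{lem:ps}, and choose $\kappa>0$ with $\kappa\eta^2>\max\beta$. Let $\Phi_s:\Sigma_N\to\Sigma_N$ be the flow of
$$
\frac{dv}{ds}=-\kappa\grad\CA_s(v),\qquad \Phi_0=\mathrm{id}.
$$
It exists for $0\le s\le1$, since $w$ stays on a sphere and the $z$-component of \eqref{eq:grad} grows at most linearly. It commutes with $(w,z)\mapsto(-w,z)$, which is an isometry preserving each $\CA_s$. Whenever a trajectory satisfies $\CA_s(v(s))=c$, we have
$$
\frac{d}{ds}\CA_s(v(s))\le\max\beta-\kappa\eta^2<0 .
$$
Therefore
\begin{equation}\label{eq:below}
\CA_0(v)<c\quad\Longrightarrow\quad\CA_1(\Phi_1(v))<c .
\end{equation}

Let $P$ be the real vector space of paths $w$ whose loop $u$ has only modes with $|\ell|\le N$, takes values in $\R^2$, and has mean $u_0\in\R\times\{0\}$. Put $S(P)=\{w\in P\mid\pi\|w\|_2^2=mA\}$. Let $P'$ and $P''$ be the spans of the $w$-modes and of the $z$-modes, respectively, with $-N\le\ell<0$. Let $\Pi^-$ be the orthogonal projection onto $P'\times P''$. An element of $P$ is freely determined by $u_{-1},\dots,u_{-N}\in\C^2$ and $u_0\in\R\times\{0\}$. Hence $\Pi^-$ maps $P$ onto $P'$ with one dimensional kernel.

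For $w\in S(P)$ we have $a(w)=0$ and $\alpha(w(t))=1$ for all $t$. So, by \eqref{eq:lift} and the definition of $E$, every $(w,\zeta)\in S(P)\times P''$ satisfies
\begin{equation}\label{eq:test}
\CA_0(w,z_\zeta)\le a(z_\zeta)+E^-(H)-\int_\delta^1\beta(z_\zeta)\,dt\le E^-(H)-E<c .
\end{equation}

Now put
$$
g_s(w,\zeta)=\Pi^-\Phi_s(w,z_\zeta).
$$
These maps have the symmetry required in Lemma \ref{lem:bu}. Also $g_0(w,\zeta)=(\Pi^-w,\zeta)$, because $z_\zeta-\zeta$ lies in the mode $\ell=0$. By \eqref{eq:grad}, the $P''$-component $y(s)$ of $g_s(w,\zeta)$ satisfies
$$
\|y'+\kappa Dy\|_2\le\kappa C,\qquad y(0)=\zeta.
$$
Since $D$ is negative on $P''$, this gives $\|y(s)\|_2\ge\|\zeta\|_2-\kappa C$. Thus all zeros of the $g_s$ lie in the compact set $\{\|\zeta\|_2\le\kappa C\}$.

By Lemma \ref{lem:bu}, there is $(w,\zeta)$ such that $v=\Phi_1(w,z_\zeta)$ has no modes with $\ell<0$. Then $a(v)\ge0$, and \eqref{eq:lift} gives
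$$
\CA_1(v)\ge-E^+(H)>c .
$$
On the other hand, $\CA_1(v)<c$ by \eqref{eq:test} and \eqref{eq:below}. This contradiction proves the proposition.
\end{proof}

\section{The boundary of the ball}\label{sec:boundary}

Here we use the term $b$ in Proposition \ref{prop:main} to push small paths out to the boundary of the ball. The last step is the known fact that a loop of class $H^{1/2}$ cannot jump across a gap (compare \cite{bn}), whose short proof we include.

\begin{proof}[Proof of Theorem \ref{thm:nondisp} (2)]
Put $R=\sqrt{S/\pi}$. Suppose that $\phi_H^1$ displaces $L\times Y$ and that $\|H\|<S'<S$. Then \eqref{eq:disp} holds for some $U$ and some shell $O=\{R-2\rho<|z|<R+2\rho\}$ with $0<2\rho<R$. Fix a smooth radial function $\beta_0\ge0$, compactly supported in $O$ and positive where $R-\rho\le|z|\le R+\rho$. We take
$$
\beta=\beta_0/\delta,\qquad b(\zeta)=\Big(\sqrt{\max\{R^2-\|\zeta\|_2^2,\,0\}},\,0,\dots,0\Big).
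$$
For each $\delta$, Proposition \ref{prop:main} gives a $\zeta\in\Omega^-$ for which the expression in \eqref{eq:main} is less than $S'$. Consider the $1$-periodic loop
$$
y(t)=e^{-2\pi i\delta t}z_\zeta(t)=b(\zeta)+\sum_{\ell<0}y_\ell\, e^{2\pi i\ell t}.
$$
Using \eqref{eq:a} and $\pi|b|^2\le S$, we obtain
$$
\frac1\delta\int_\delta^1\beta_0(y)\,dt+(1-\delta)\pi\sum_\ell|\ell|\,|y_\ell|^2<S'+\delta S .
$$
For small $\delta$ this implies $\|\zeta\|_2^2\le\sum|\ell||y_\ell|^2<R^2$, and hence $\|y\|_2=R$ by the choice of $b$. The Fourier tails of these loops are uniformly small. So, as $\delta\to0$, a subsequence converges in $L^2$ to a loop, again denoted by $y$, with
$$
\|y\|_2=R,\qquad \sum_\ell|\ell|\,|y_\ell|^2\le R^2,\qquad \int_0^1\beta_0(y)\,dt=0 .
$$
In particular $\big||y(t)|-R\big|>\rho$ for almost every $t$.

Let $G=\{t\in\R/\Z\mid |y(t)|>R\}$, and let $\mu(h)$ be the measure of the symmetric difference of $G$ and $G+h$. Then
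$$
\mu(h)\le\frac{\|y(\cdot+h)-y\|_2^2}{4\rho^2}=\frac1{\rho^2}\sum_\ell\sin^2(\pi\ell h)\,|y_\ell|^2=o(h)\qquad(h\to0),
$$
by dominated convergence, since $\sin^2(\pi\ell h)\le\pi|\ell h|$. For each fixed $h$ we therefore have $\mu(h)\le j\,\mu(h/j)\to0$ as $j\to\infty$. Thus $G$ is translation invariant up to null sets, so its measure is $0$ or $1$. Both alternatives contradict $\|y\|_2=R$.
\end{proof}

\section{Displacement of polydisks inside cylinders}\label{sec:polydisks}

We prove Theorems \ref{thm:poly} and \ref{thm:ball} together.

\begin{thm}\label{thm:both}
Let $m,k\ge1$, $S>0$ and $0<\e<1$. If $B^{2k}(S)\subset Y\subset D^2(S)^k$, then
$$
e^{Z_{m,k}}\big(D^2(1)^m\times Y\big)=S .
$$
\end{thm}

\begin{proof}
Put $A=1+\e$. As in \cite{fooo}, identify $D^2(A)$ symplectically with the complement of a pole in $S^2(A)$, so that the circle $\pi|z|^2=A/2$ becomes the equator. This circle lies in $D^2(1)$, because $\e<1$. So $Z_{m,k}$ is an open subset of $X$, and
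$$
L\times\overline{B^{2k}(S')}\subset D^2(1)^m\times Y\qquad\text{for all }0<S'<S .
$$
A Hamiltonian $H$ on $Z_{m,k}$ extends by zero to $X$ with the same Hofer norm. If it displaces $D^2(1)^m\times Y$, then $\|H\|\ge S'$ by Theorem \ref{thm:nondisp} (1). Letting $S'\to S$ gives the lower bound.

For the upper bound, recall that $\overline{D^2(S)}$ is displaced in $\C$ by compactly supported Hamiltonians of norm arbitrarily close to $S$: deform the disk into a rectangle of slightly larger area and translate it. Regard such a Hamiltonian as a function of the last coordinate. Multiply it by a cut-off function of the other coordinates, compactly supported in $D^2(A)^m\times\C^{k-1}$ and equal to $1$ near the closure of $D^2(1)^m\times D^2(S)^{k-1}$. The product has the same norm and displaces the closure of $D^2(1)^m\times Y$.
\end{proof}

Theorem \ref{thm:poly} is the case $m=1$, $k=n-1$, $Y=D^2(S)^{n-1}$. Theorem \ref{thm:ball} is the case $m=n-k$, $Y=B^{2k}(kS)$, with $kS$ in place of $S$.

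\end{document}
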